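\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\title[Floors and ceilings without alcoves]{Floors and ceilings of the $k$-Catalan arrangement without alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\NF{\langle F\rangle_{\mathbb{N}}}
\begin{document}

\begin{abstract}
Thiel found a bijection between the dominant regions of the $k$-Catalan arrangement that have some prescribed hyperplanes as floors and those that have them as ceilings, and thereby settled a conjecture of Armstrong.
We give a short proof of this theorem, in which the bijection consists of crossing every hyperplane that contains the intersection of the prescribed ones.
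The proof rests on Gordan's theorem of the alternative and on the fact that two distinct roots at an acute angle differ by a root.
\end{abstract}
\maketitle

\section{Introduction}
Fix a positive integer $k$ and a (reduced) crystallographic root system $\Phi$ spanning an $n$-dimensional Euclidean space $V$, with positive roots $\Phi^+$ and simple roots $S$.
Write $H_{\alpha}^r=\{x\in V\mid\langle x,\alpha\rangle=r\}$.
The hyperplanes $H_\alpha^r$ with $\alpha\in\Phi$ and $r\in\{0,1,\ldots,k\}$ form the \emph{$k$-Catalan arrangement}, and they cut $V$ into open convex \emph{regions}.
A region is \emph{dominant} if $\langle x,\alpha\rangle>0$ holds on it for every $\alpha\in\Phi^+$.

A \emph{wall} of a region $R$ is the affine span of a facet of its closure $\overline R$.
A wall that misses the origin is a \emph{floor} if it separates $R$ from the origin, and a \emph{ceiling} if it does not.
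All floors and ceilings of dominant regions belong to
$$\HH=\{H_\alpha^r\mid\alpha\in\Phi^+,\ r\in\{1,\ldots,k\}\}\text{,}$$
and $r$ is called the \emph{height} of $H_\alpha^r\in\HH$.
Athanasiadis showed that the dominant regions are counted by the Fu{\ss}-Catalan number of $\Phi$ \cite{Ath04}, and refined this count by the number of floors of height $k$ \cite{Ath05}.
Athanasiadis and Tzanaki developed a parallel theory for the ceilings of bounded dominant regions \cite{AT06}.

For $M\subseteq\HH$, denote by $U(M)$ the set of dominant regions whose floors include $M$, and by $L(M)$ the set of dominant regions whose ceilings include $M$.
We give a new proof of the following theorem of Thiel, which we state together with our description of the map.

\begin{theorem}[\protect{\cite[Theorem 1.1]{Thi14}}]\label{bij}
For every $M\subseteq\HH$ there is an explicit bijection $\Theta\colon U(M)\to L(M)$.
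Namely, $\Theta(R)$ is the region separated from $R$ by exactly those hyperplanes of the $k$-Catalan arrangement that contain $\bigcap_{H\in M}H$.
The inverse of $\Theta$ is given by the same rule.
\end{theorem}

For example, take type $A_2$ with $k=2$, and put $a=\langle x,\alpha_1\rangle$ and $b=\langle x,\alpha_2\rangle$ for the two simple roots.
Let $M$ consist of the lines $a=1$ and $b=1$.
Their common point also lies on $a+b=2$, and crossing these three lines takes the region $\{1<a,b<2\}$ to the region $\{a,b<1<a+b\}$.

Let $fl_r(l)$ and $cl_r(l)$ count the dominant regions with exactly $l$ floors, respectively ceilings, of height $r$.
As Thiel showed, Theorem \ref{bij} implies a conjecture of Armstrong.

\begin{corollary}[\protect{\cite[Conjecture 5.1.24]{Arm09}}]\label{arm}
The numbers $fl_r(l)$ and $cl_r(l)$ agree whenever $1\leq r\leq k$ and $0\leq l\leq n$.
\end{corollary}

The proof in \cite{Thi14}, the only one we know of for general $k$, works with alcoves of the affine Weyl group.
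It uses Shi's characterisation of alcoves \cite{Shi87}, the encoding of regions by geometric chains in the root poset, the minimal alcoves of \cite{Ath05} and the maximal alcoves of \cite{AT06}.
An unbounded region has no maximal alcove, so a substitute is constructed by passing to the $(k+1)$-Catalan arrangement.
Minimal alcoves have since been treated in arbitrary Coxeter groups \cite{DFHM23,PY23}, but this bears on the floors only.
For $k=1$, the relation between ceilings and flats is studied in \cite{DS22}.

The proof below needs none of this theory.
One argument covers floors and ceilings, bounded and unbounded regions, and reducible and irreducible root systems.
We show directly that the walls in $M$ meet at a point of $\overline R$ that lies on no other wall, and then reflect through that point.

The idea of passing to the opposite side of $\bigcap_{H\in M}H$ is Thiel's, and our map turns out to be his (Section \ref{compare}).
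The existence of the point is also implicit in his alcoves; what is new is the direct route to it.
The redundancy argument in Lemma \ref{wall} is of the kind used in \cite[Section 3]{Thi14}.
Theorems of the alternative have been applied to regions of deformed braid arrangements by Hetyei \cite{Het25}, among others, and shortening a sum of roots by combining two terms is a standard device, see \cite[Lemma 2.1]{Ath05}.
The argument closest to our Lemmas \ref{pair} and \ref{many} is due to Oh \cite[proof of Theorem 3.8]{Oh26}.
In his work on Linial arrangements, he also combines Gordan's theorem with the step of splitting a vanishing sum of roots by a sign and merging one term from each part.

\section{Definitions}
For an affine function $f(x)=\langle x,\gamma\rangle+c$ on $V$, write $\nabla f=\gamma$. Define
$$\E=\{f\mid\nabla f\in\Phi\cup\{0\}\text{ and }f(0)\in\{-k,\ldots,k\}\}\text{.}$$
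The zero sets of the nonconstant elements of $\E$ are the hyperplanes of the $k$-Catalan arrangement, and each hyperplane arises from exactly one pair $\pm f$.
For a region $R$, let
$$P(R)=\{f\in\E\mid f\geq0\text{ on }R\}\text{.}$$
No element of $\E$ changes sign on $R$, so $\E=P(R)\cup-P(R)$.
The nonzero elements of $P(R)$ are strictly positive on $R$, and the constant function $1$ is one of them.
Each wall of $R$ is the zero set of a unique element of $P(R)$, which we call its \emph{equation}.
As for any open polyhedron, $R$ is the set where the equations of its walls are all positive, and $\overline R$ is the set where they are all nonnegative.

We use two classical facts.

\begin{lemma}[\protect{\cite[Ch.~VI, \S1, no.~3, Th\'eor\`eme 1]{Bou68}}]\label{root}
If $\alpha,\beta\in\Phi$ and $\langle\alpha,\beta\rangle>0$, then $\alpha-\beta\in\Phi\cup\{0\}$.
\end{lemma}

The second is Gordan's theorem \cite[Section 7.8]{Sch86}: if finitely many linear forms on a finite-dimensional rational vector space are nowhere all positive, then some nontrivial combination of them with nonnegative rational coefficients is zero.
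We need it in affine form.

\begin{lemma}\label{gordan}
Let $F,G\subseteq\E$. Suppose that no $z\in V$ satisfies $f(z)=0$ for all $f\in F$ and $g(z)>0$ for all $g\in G$.
Then some nonempty sum of elements of $G\cup\{1\}$, with repetitions allowed, is an integer combination of elements of $F$.
\begin{proof}
In the coordinates $\langle x,\alpha\rangle$ for $\alpha\in S$, the elements of $\E$ have integer coefficients.
Homogenise them to linear forms on $\mathbb{Q}^{n+1}$, so that $1$ becomes the new coordinate.
Apply Gordan's theorem to $G\cup\{1\}$ on the common kernel of $F$, and clear denominators.
\end{proof}
\end{lemma}

\section{Lemmas}
Throughout this section and the next, fix $M=\{H_{\alpha_1}^{i_1},\ldots,H_{\alpha_m}^{i_m}\}\subseteq\HH$, with all $\alpha_j\in\Phi^+$, and a region $R\in U(M)\cup L(M)$.
The goal of this section is the following statement.

\begin{theorem}\label{point}
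Some point $z\in\overline R$ lies on every hyperplane in $M$ and on no other wall of $R$.
\end{theorem}

Put $P=P(R)$. Let $F\subseteq P$ be the set of equations of the walls in $M$, and let $\NF$ be the set of its nonnegative integer combinations.
Thus $F$ consists of the functions $\langle x,\alpha_j\rangle-i_j$ if $R\in U(M)$, and of their negatives if $R\in L(M)$. In both cases,
\begin{enumerate}
\item[(a)] the numbers $f(0)$ for $f\in F$ are nonzero and all have the same sign, and
\item[(b)] a nonempty sum of elements of $F$ is nonconstant.
\end{enumerate}
We will show that a sum of elements of $P$ can lie in $\NF$ only if all of its terms do.
This rules out the relation in Lemma \ref{gordan}.

\begin{lemma}\label{wall}
Let $f$ be the equation of a wall of $R$ and let $0\neq g\in P$.
If $g\leq f$ on $R$, then $g=f$.
Consequently, if $g-f\in\E$, then $g-f\in P$.
\begin{proof}
If $0\leq g\leq f$ on $R$, then $g$ vanishes on the facet where $f$ does, so $g=f$.
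If $g-f\in\E$, then either $g-f\in P$ or $f-g\in P$, and in the second case we have just seen that $g-f=0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{pair}
Suppose that $u_1+\ldots+u_a=v_1+\ldots+v_b$ is nonconstant, with all terms in $\E$.
Then $\nabla(u_i-v_j)\in\Phi\cup\{0\}$ for some $i$ and $j$.
\begin{proof}
The gradient $\gamma$ of the sum satisfies $0<\langle\gamma,\gamma\rangle=\sum_{i,j}\langle\nabla u_i,\nabla v_j\rangle$.
Apply Lemma \ref{root} to a positive summand.
\end{proof}
\end{lemma}

\begin{lemma}\label{two}
If $g,h\in P$ and $g+h\in\NF$, then $g,h\in\NF$.
\begin{proof}
Write $g+h=f_1+\ldots+f_p$ with $f_j\in F$, and use induction on $p$.
We may assume that $g,h\neq0$, which forces $p\geq1$.
By (b) and Lemma \ref{pair}, after renaming we have $\nabla(g-f_1)\in\Phi\cup\{0\}$.
By (a), $f_1(0)$ lies between $0$ and $g(0)+h(0)$.
So $g(0)-f_1(0)$ lies between $g(0)$ and $-h(0)$, and hence in $[-k,k]$.
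Thus $g-f_1\in\E$, and $g-f_1\in P$ by Lemma \ref{wall}.
Now apply the induction hypothesis to $(g-f_1)+h=f_2+\ldots+f_p$.
\end{proof}
\end{lemma}

\begin{lemma}\label{many}
If $g_1,\ldots,g_q\in P$ and $g_1+\ldots+g_q\in\NF$, then $g_1,\ldots,g_q\in\NF$.
\begin{proof}
Write the sum as $f_1+\ldots+f_p$ with $f_j\in F$, and use induction on $p+q$.
We may assume that $q\geq1$ and that no $g_i$ is zero, which forces $p\geq1$.
The terms of the list
$$g_1,\ldots,g_q,-f_1,\ldots,-f_p$$
add up to zero. Let $u_1,\ldots,u_a$ be those that are negative at the origin, and let $v_1,\ldots,v_b$ be the others.
Since $f_1(0)\neq0$, we have $a\geq1$.

Every term of the list is nonnegative somewhere on $\overline R$, as $-f_j$ vanishes on a facet.
So for each $u_i$ there is a point $y\in\overline R$ with $\langle y,\nabla u_i\rangle=u_i(y)-u_i(0)>0$.
Since $R$ is dominant, this means that $\nabla u_i\in\Phi^+$.
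Hence $u_1+\ldots+u_a=-v_1-\ldots-v_b$ is nonconstant, and Lemma \ref{pair} gives two terms $u$ and $v$ of the list with
$$\nabla(u+v)\in\Phi\cup\{0\}\quad\text{and}\quad-k\leq u(0)<0\leq v(0)\leq k\text{.}$$
Thus $u+v\in\E$. By (a), $u$ and $v$ are not both among the $-f_j$.
So either $u+v=g_i-f_j$, or $u+v=g_i+g_j$ with $i\neq j$.
In the first case $u+v\in P$ by Lemma \ref{wall}, and in the second this is clear.

Replacing the two terms by their sum gives a relation of the same form with $p+q$ smaller by one.
By induction, $u+v$ and all the untouched $g_l$ lie in $\NF$.
In the first case, so does $g_i=(u+v)+f_j$. In the second, so do $g_i$ and $g_j$, by Lemma \ref{two}.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{point}]
Let $G$ be the set of equations of the walls of $R$ outside $M$.
If there is no point $z$ as required, Lemma \ref{gordan} gives a nonempty sum $g_1+\ldots+g_s$ of elements of $G\cup\{1\}$ that is an integer combination of elements of $F$.
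Adding enough elements of $F$ to it, we obtain a sum of elements of $P$ that lies in $\NF$.
By Lemma \ref{many}, $g_1=f_1+\ldots+f_p$ with $f_j\in F$, and $p\geq1$ because $g_1\neq0$.
By (b), $g_1\neq1$, so $g_1\in G$.
But $f_1\leq g_1$ on $R$, so $f_1=g_1$ by Lemma \ref{wall}. This contradicts $F\cap G=\varnothing$.
\end{proof}

\section{Proof of Theorem \ref{bij}}
It remains to reflect $R$ through the point that we have found.

\begin{proof}[Proof of Theorem \ref{bij}]
Let $X=\bigcap_{H\in M}H$, where $X=V$ if $M$ is empty, and let
\begin{align*}
C^+&=\{x\in V\mid\langle x,\alpha_j\rangle>i_j\text{ for all }j\}\text{,}\\
C^-&=\{x\in V\mid\langle x,\alpha_j\rangle<i_j\text{ for all }j\}\text{.}
\end{align*}
Take $z\in X$ as in Theorem \ref{point}.
Let $B$ be an open ball centred at $z$, so small that every hyperplane of the arrangement meeting $B$ passes through $z$.
The equations of the walls of $R$ outside $M$ are positive on $B$.
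So $R\cap B$ equals $C^+\cap B$ if $R\in U(M)$, and $C^-\cap B$ if $R\in L(M)$.

The point reflection $\sigma(x)=2z-x$ preserves $B$ and exchanges the two sides of every hyperplane through $z$. In particular, it exchanges $C^+$ and $C^-$.
Hence $\sigma(R\cap B)$ lies in a single region $R'$, and the hyperplanes of the arrangement that separate $R'$ from $R$ are exactly those through $z$.

\begin{claim}\label{flat}
Every hyperplane $H$ of the arrangement that passes through $z$ contains $X$ and misses the origin.
\begin{proof}
The set $C^-\cap B$ lies in $R$ or in $R'$, so $H$ misses it.
Both $H$ and $C^-$ are invariant under positive dilations centred at $z$, so $H$ misses all of $C^-$.
Since every $i_j$ is positive, $C^-$ contains the linear subspace $X-z$.
Thus $H$ misses the origin and is parallel to $X$. As $z\in H\cap X$, it contains $X$.
\end{proof}
\end{claim}

\begin{claim}\label{swap}
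If $R\in U(M)$ then $R'\in L(M)$, and if $R\in L(M)$ then $R'\in U(M)$.
\begin{proof}
By Claim \ref{flat}, no $H_\alpha^0$ separates $R'$ from $R$, so $R'$ is dominant.
Let $H\in M$. The facet $\overline R\cap H$ is convex and contains $z$, so its intersection with $B$ has dimension $n-1$.
The image of this intersection under $\sigma$ lies in $\overline{R'}\cap H$, so $H$ is a wall of $R'$.
As $H$ separates $R$ from $R'$, it is a floor of one and a ceiling of the other.
\end{proof}
\end{claim}

By Claim \ref{flat}, $R'$ is obtained from $R$ by changing sides at exactly those hyperplanes of the arrangement that contain $X$.
This set of hyperplanes depends only on $M$.
By Claim \ref{swap}, the operation maps $U(M)$ to $L(M)$ and $L(M)$ to $U(M)$.
Performing it twice returns the original region, so these two maps are mutually inverse.
\end{proof}

\section{Corollaries}
For completeness we recall how the enumerative statements follow, as in \cite[Section 5]{Thi14}.
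Write $U_=(M)$ for the set of dominant regions whose set of floors is $M$, and $L_=(M)$ for the set of those whose set of ceilings is $M$.

\begin{corollary}\label{exact}
Every $M\subseteq\HH$ satisfies $|U_=(M)|=|L_=(M)|$.
\begin{proof}
Inclusion and exclusion gives $|U_=(M)|=\sum_{M\subseteq N\subseteq\HH}(-1)^{|N\setminus M|}|U(N)|$, and likewise for $L$.
The two sums agree term by term by Theorem \ref{bij}.
\end{proof}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{arm}]
Add up the equalities of Corollary \ref{exact} for all $M\subseteq\HH$ with exactly $l$ elements of height $r$.
\end{proof}

In the same way, the numbers of floors of the heights $1,\ldots,k$ have the same joint distribution as the numbers of ceilings of these heights.

\section{The alcove construction}\label{compare}
We finish by checking that $\Theta$ is the original bijection. Nothing above depends on this.

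Suppose that $\Phi$ is irreducible and $R\in U(M)$.
In \cite[Section 4]{Thi14} one takes the minimal alcove $A\subseteq R$, an open $n$-simplex having the $m\leq n$ hyperplanes in $M$ among its walls.
The reflections in these hyperplanes generate a finite group, whose longest element $w_0'$ fixes $X$ pointwise and maps $C^+$ to $C^-$.
The image of $R$ is defined there as the region containing $w_0'(A)$.

\begin{proposition}
The region containing $w_0'(A)$ is $\Theta(R)$.
\begin{proof}
The face $\overline A\cap X$ spans $X$ and is shared by $A$ and $w_0'(A)$.
So a hyperplane separating these two alcoves contains $X$.
Conversely, a hyperplane of the arrangement that contains $X$ misses $C^-$, by the proof of Claim \ref{flat}.
It therefore separates $C^-\supseteq w_0'(A)$ from $\sigma(C^-)=C^+\supseteq A$.
\end{proof}
\end{proposition}

For reducible $\Phi$, both maps act on each irreducible component separately, so they agree in that case too.

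\begin{thebibliography}{DFHM23}

\bibitem[Arm09]{Arm09}
Drew Armstrong.
\newblock Generalized noncrossing partitions and combinatorics of Coxeter groups.
\newblock {\em Memoirs of the American Mathematical Society}, 202, 2009.

\bibitem[AT06]{AT06}
Christos~A. Athanasiadis and Eleni Tzanaki.
\newblock On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements.
\newblock {\em Journal of Algebraic Combinatorics}, 23:355--375, 2006.

\bibitem[Ath04]{Ath04}
Christos~A. Athanasiadis.
\newblock Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes.
\newblock {\em Bulletin of the London Mathematical Society}, 36:294--302, 2004.

\bibitem[Ath05]{Ath05}
Christos~A. Athanasiadis.
\newblock On a refinement of the generalized Catalan numbers for Weyl groups.
\newblock {\em Transactions of the American Mathematical Society}, 357:179--196, 2005.

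\bibitem[Bou68]{Bou68}
Nicolas Bourbaki.
\newblock {\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}.
\newblock Hermann, Paris, 1968.

\bibitem[DFHM23]{DFHM23}
Matthew Dyer, Susanna Fishel, Christophe Hohlweg, and Alice Mark.
\newblock Shi arrangements and low elements in Coxeter groups.
\newblock arXiv:2303.16569, 2023.

\bibitem[DS22]{DS22}
Galen Dorpalen-Barry and Christian Stump.
\newblock Shi arrangements restricted to Weyl cones.
\newblock arXiv:2204.05829, 2022.

\bibitem[Het25]{Het25}
G\'abor Hetyei.
\newblock Labeling regions in deformations of graphical arrangements.
\newblock {\em Combinatorial Theory}, 5(4), \#15, 2025.

\bibitem[Oh26]{Oh26}
Suho Oh.
\newblock Height one alcoved polyhedra and semiacyclic sets of roots.
\newblock arXiv:2612.11959, 2026.

\bibitem[PY23]{PY23}
Piotr Przytycki and Yeeka Yau.
\newblock A pair of Garside shadows.
\newblock arXiv:2310.06267, 2023.

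\bibitem[Sch86]{Sch86}
Alexander Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, Chichester, 1986.

\bibitem[Shi87]{Shi87}
Jian{-}yi Shi.
\newblock Alcoves corresponding to an affine Weyl group.
\newblock {\em Journal of the London Mathematical Society}, 35:42--55, 1987.

\bibitem[Thi14]{Thi14}
Marko Thiel.
\newblock On floors and ceilings of the $k$-Catalan arrangement.
\newblock {\em The Electronic Journal of Combinatorics}, 21(4), \#P4.36, 2014.
\newblock Numbering as in arXiv:1311.5718.

\end{thebibliography}

\end{document}
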